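\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\p}{{\mathbb P}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\g}{{\mathbb G}}
\newcommand{\z}{{\mathbb Z}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\da}{\dashrightarrow}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\pic}{\operatorname{Pic}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}
\title[Special quadratic transformations in large dimension]{Special quadratic birational transformations of projective spaces of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

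\begin{abstract}
We classify, for every $r>200$, the quadratic birational transformations of $\p^r$ onto a prime Fano manifold whose base scheme is smooth and irreducible. The base scheme is a quadric, a Segre variety $\p^1\times\p^{n-1}$ or a rational normal scroll, and the image is a quadric or a Grassmannian of lines. No further assumption is made on the image or on the inverse map. Hence all other special quadratic transformations lie in finitely many families.
\end{abstract}
\maketitle

\section{Introduction}

A birational map $\Phi:\p^r\da Z$ from complex projective space onto a prime Fano manifold is \emph{special} if its base scheme $X$ is smooth and irreducible. It has type $(a,b)$ if $\Phi$ and $\Phi^{-1}$ are given by forms of degrees $a$ and $b$. The case $Z=\p^r$ was studied in \cite{c-k} and \cite{e-sb}. For arbitrary $Z$, Alzati and Sierra \cite{a-s} obtained the classification when $X$ has dimension at most $2$ or codimension $2$. We deal with $a=2$, where three infinite series are classically known. Our main result says that in large dimension there is nothing else.

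\begin{theorem}\label{thm:main}
Let $\Phi:\p^r\da Z$ be a special birational transformation of type $(2,b)$, and let $n:=\dim(X)$. If $r>200$ then one of the following holds:
\begin{enumerate}
\item[(I)] $b=1$, $X\subset\p^{r-1}$ is a quadric hypersurface and $Z$ is a quadric;
\item[(II)] $b=1$, $r=2n$, $X=\p^1\times\p^{n-1}\subset\p^{r-1}$ and $Z\cong\g(1,n+1)$;
\item[(III)] $b=2$, $r=2n+2$, $X$ is a rational normal scroll and $Z\cong\g(1,n+2)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:bounded}
Apart from the series (I)--(III), special quadratic birational transformations of projective spaces form a bounded family.
\end{corollary}

The secant defect of $X$ is $\delta=2n+2-r$. The central case is $\delta=0$, where the theory of secant defective manifolds gives no information. There we get a better bound:

\begin{theorem}\label{thm:zero}
If $n\geq33$, every special quadratic birational transformation of $\p^{2n+2}$ with $n$-dimensional base locus is as in (III).
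\end{theorem}

Earlier classifications fix $b$, $Z$ or $n$. The closest one is due to Fu and Hwang \cite{f-h}, who settled $b=1$; we use their theorem. Type $(2,2)$ was classified for $Z=\p^r$ in \cite{e-sb}, for LQEL-manifolds $Z$ in \cite{a-s2}, and for hypersurfaces in \cite{li}. Russo \cite{russo} treated Cremona transformations of types $(2,3)$ and $(2,5)$, and Staglian\`o \cite{sta} studied the case $n\leq3$.

The proof examines the differential of the resolved map along a general fibre of the blowing-up of $X$. It has four steps. First, we bound the degree of the second fundamental form of a non-defective $X$ (Lemma \ref{lem:key}). Second, we deduce that if $\rho(X)\geq2$ then $X$ is fibred over $\p^1$ in complete intersections of at most three quadrics (Proposition \ref{prop:rho2}). Third, a determinant on the family of contracted lines excludes $\rho(X)=1$ (Proposition \ref{prop:rho1}). The first two steps do not need the image to be smooth. This allows us, in the last step, to apply them to the variety of lines through a general point of a defective $X$ (Propositions \ref{prop:two} and \ref{prop:one}).

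The inductive use of this variety of lines comes from \cite{russo} and \cite{i-r2}, and birational tangential projections were exploited in \cite{c-m-r}. The role of $\ch_2$ in families of minimal rational curves is familiar from \cite{a-c}, and our determinant is an analogue of the divisor of jumping lines of a vector bundle.

The constants $200$ and $33$ come from the method and are unlikely to be sharp. We do not list the sporadic cases below them, and we do not treat $a\geq3$.

\section{Preliminaries and first results}

Let $\Phi$ be special of type $(2,b)$. As in \cite{a-s}, we may assume that it is given by all of $H^0(\mathcal I_X(2))$. Let $\sigma:W\to\p^r$ be the blowing-up of $X$, with exceptional divisor $E$, and let $\tau:=\Phi\circ\sigma$. Let $H$ and $H_Z$ be the pull-backs of the two hyperplane classes. Let $Y$ be the base locus of $\Phi^{-1}$, $E_Z:=\tau^{-1}(Y)$, and $c:=r-n-1$. The following facts are in \cite[\S2]{a-s} and \cite[\S2]{a-s2}.

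\begin{proposition}[Numerology]\label{prop:num}
The divisor $E_Z$ is reduced and irreducible, and $\sigma(E_Z)=\Sec(X)$ is a hypersurface of degree $2b-1$. The general fibre of $E_Z\to Y$ is a linear $\p^{\delta+1}$ meeting $X$ in a quadric. Moreover $r=2c+\delta$, $\dim(Y)=2c-2$, and
$$H_Z=2H-E,\qquad E_Z=bH_Z-H,\qquad -K_W=(\delta+1)H+cH_Z,$$
$$K_W=\tau^*K_Z+(\delta+1)E_Z,\qquad -\tau^*K_Z=(b(\delta+1)+c)H_Z.$$
\end{proposition}

In particular, $X$ is non-degenerate if $b\geq2$. We will also use the following two results.

\begin{theorem}[{\cite[Theorem 1.1]{f-h}}]\label{thm:fh}
If $b=1$ and $r>16$ then $\Phi$ is as in (I) or (II).
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.1]{a-w}}]\label{thm:aw}
Consider a birational contraction of a projective manifold such that $-K$ is relatively equivalent to $k\geq1$ times a relatively ample line bundle. Near a fibre of dimension $k$, it is the blowing-up of a smooth variety along a smooth subvariety of codimension $k+1$.
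\end{theorem}

From here to the end of Section \ref{section:adm} we work in a wider setting. Let $\p^r=\p(U)$, and let $V^*\subset S^2U^*$ be any system of quadrics with smooth base scheme. Let $B:S^2U\to V$ be the dual map, and let $X$ be a non-linear connected component of the base scheme. Now $W$ is the blowing-up of the whole base scheme, $\tau:W\to\p(V)$ is the induced morphism, and $n$, $c$, $E$, $H$, $H_Z$ are as before. The bundle $G:=N^*_{X/\p^r}(2)$ is globally generated.

\begin{proposition}[Fundamental formula]\label{prop:ff}
Assume that $X$ is the whole base scheme.
\begin{enumerate}
\item[(i)] If $-K_X\equiv jH$ then
$$2\ch_2(T_W)\equiv(4j+4c+5-3r)H^2+(2r-4c-6-2j)HH_Z+(c+2)H_Z^2.$$
\item[(ii)] If $r\leq2n+2$ and $H_Z$ is big then $X$ is linearly normal.
\end{enumerate}
\end{proposition}

\begin{proof}
The cokernel of $T_W\to\sigma^*T_{\p^r}$ is the bundle $\sigma^*N_{X/\p^r}/\O_E(E)$ on $E$. Hence $2\ch_2(T_W)=(r+1)H^2-2(r+1-j)HE+(c+2)E^2$, which gives (i). For (ii), note that $H-E-K_W=(2n+2-r)H+(c+1)H_Z$ is nef and big. So $H^1(\mathcal I_X(1))=0$ by Kawamata--Viehweg vanishing.
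\end{proof}

For $x\in X$, let $\hat T_x\subset U$ be the affine tangent space and $N_x:=B(x,U)\cong U/\hat T_x$. We identify $\sigma^{-1}(x)$ with its image $P_x:=\p(N_x)\cong\p^c$. Its normal bundle in $W$ is $\O^n\oplus\O(-1)$.

From now on $x$ is a general point and $T:=\hat T_x/x$. The restriction of $B$ is a map $\II:S^2T\to N_x$, equal to the second fundamental form up to a scalar. Its base scheme $L\subset\p(T)$ is the Hilbert scheme of lines of $X$ through $x$, and $X\cap\p(\hat T_x)$ is the cone over $L$. These lines are free. So $L$ is smooth, of dimension $-K_X\cdot l_v-2$ at the point $v$ corresponding to a line $l_v$. We write $q$ for its codimension at $v$.

Blow up $x\in X$ and then the strict transform of the cone. We get a manifold $X'$ with exceptional divisors $F$ and $C$, on which the tangential projection $y\mapsto[B(x,y)]$ becomes a morphism $\pi:X'\to P_x$. On $X'$ we put
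$$h:=H-F,\qquad H_Z:=\pi^*\O(1)=H-2F-C.$$
The divisor $F$ is the blowing-up of $\p(T)$ along $L$, and $\pi_{|F}$ is induced by $\II$.

A \emph{contracted line} is a curve $l\times\{z\}\subset W\subset\p^r\times\p(V)$, where $l$ is a line.

\begin{lemma}\label{lem:lines}
Every $\xi\in X'$ determines a contracted line $l\times\{\pi(\xi)\}$ with $x\in l$. The points of $F$ correspond bijectively to the contracted lines tangent to $E$ at a point of $P_x$. For $v\in L$, the contracted lines over $l_v$ are those with $z\in P_v:=\p(\II(v,T))\cong\p^{q-1}$. In particular, $P_v\subset P_y$ for every $y\in l_v$, and $\dim\pi(C)\leq n-2$.
\end{lemma}

\begin{proof}
The first assertion holds for general $\xi$, hence for all $\xi$. A tangent line not contained in $X$ has a unique lift to $W$. Let $v\in L$. Both $G$ and $G^*(1)$ are globally generated, so $G_{|l_v}$ is a sum of copies of $\O$ and $\O(1)$. Its degree shows that there are $q$ trivial summands. Thus the contracted lifts of $l_v$ form a $\p^{q-1}$. This contains $P_v$, which has dimension $q-1$ because $L$ is smooth.
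\end{proof}

\section{Admissible manifolds}\label{section:adm}

\begin{definition}
We call $X$ \emph{admissible} if $r=2n+2$, $\tau$ is birational onto its image, and a general secant line of $X$ is a fibre of $\tau$ near which $\tau$ is the blowing-up of a smooth variety along a smooth subvariety of codimension $2$.
\end{definition}

If $X$ is admissible then $\pi$ is birational onto a hypersurface of $P_x=\p^{n+1}$, because $\pi(y)$ determines the line $\langle x,y\rangle$. Let $\beta$ be the degree of this hypersurface. Let $\Gamma\subset X'$ be the preimage of a general plane $\Pi\subset P_x$. It is a smooth irreducible curve, say of genus $g$, and it misses $C$ by Lemma \ref{lem:lines}. Put $\theta:=F\cdot\Gamma=(H_{Z|F})^{n-1}$. Then
\begin{equation}\label{eq:adj}
H\cdot\Gamma=\beta+2\theta,\qquad 2g-2=K_X\cdot\Gamma+(n-1)(\beta+\theta).
\end{equation}

\begin{lemma}\label{lem:key}
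If $X$ is admissible then $\beta\leq n+2$ and $g\leq\theta\leq n\beta$.
\end{lemma}

\begin{proof}
The differential of $\tau$ gives a map $\O^n\oplus\O(-1)\to(V/N_x)\otimes\O(1)$ between the normal bundles of $P_x$. By admissibility it is generically injective, and it has corank one at the general point of $\pi(X')$. Restricting to $\Pi$ and projecting generically, we get
$$M:\O_\Pi^n\oplus\O_\Pi(-1)\to\O_\Pi(1)^{n+1}$$
with the same two properties. Its determinant vanishes on $\pi(\Gamma)$, so $\beta\leq n+2$.

On $\Gamma$, the kernel of $M$ is the subbundle $\O_\Gamma(-h)$ of directions of contracted lines. The maximal minors of $n$ suitable rows of $M$ give a non-zero map $\O_\Gamma(-(n+1)H_Z)\to\O_\Gamma(-h)$. Hence $\beta+\theta=h\cdot\Gamma\leq(n+1)\beta$.

Finally, let $\mathcal C$ be the cokernel of the transpose of $M$. The sequence
$$0\to\O_\Pi(-2)^{n+1}\to\O_\Pi(-1)^n\oplus\O_\Pi\to\mathcal C(-1)\to0$$
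gives $H^1(\mathcal C(-1))=0$. The sheaf $\mathcal C$ has one-dimensional support and maps to $\pi_*\O_\Gamma(h)$ with finite cokernel. So $\O_\Gamma(h-H_Z)=\O_\Gamma(F)$ is non-special. It is also effective of degree $\theta$, whence $\theta\geq g$.
\end{proof}

\begin{corollary}\label{cor:index}
If $X$ is admissible and $n\geq7$ then $X$ is covered by lines. If moreover $-K_X\equiv jH$, then $j\in\z$ and $2j\geq n-1$.
\end{corollary}

\begin{proof}
If $L=\emptyset$ then $\theta=2^{n-1}>n(n+2)$, contradicting Lemma \ref{lem:key}. If $2j\leq n-2$ then \eqref{eq:adj} gives $2g-2\geq n\beta/2+\theta\geq n\beta/2+g$. This is impossible, as $g\leq\beta(\beta-3)/2+1\leq(n-1)\beta/2+1$.
\end{proof}

\begin{lemma}\label{lem:trivial}
Assume $r=2n+2$ and $n\geq23$. If $X_0\subset X$ is a submanifold with trivial normal bundle, of dimension $k$ with $0<k<n$, then $k\in\{1,n-1\}$.
\end{lemma}

\begin{proof}
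Put $m:=n-k$ and assume $k,m\geq2$. The bundle $N_0:=N_{X_0/\p^r}(-1)$ is globally generated of rank $n+2+m$. Writing $s(G):=c(G^*)^{-1}$, the normal bundle sequence gives on $X_0$
$$s(G)\cdot\sum_i\frac{c_i(N_0)}{(1-H)^i}=f_m(H),\qquad\text{where}\quad f_u(t):=\frac{(1-2t)^u}{(1-t)^{n+2+u}}.$$
Products of Segre and Chern classes of globally generated bundles are effective. So the coefficients of $f_m$ are non-negative up to degree $k$. The same holds for $f_u$ with $u\leq m$, because $f_{u-1}=f_u\cdot(1-t)/(1-2t)$. The coefficient of $t^i$ in $f_u$ is
$$\binom{n+1+i}{i}\sum_\nu(-1)^\nu\binom u\nu\binom i\nu\binom{n+1+\nu}{\nu}^{-1},$$
and the sum is symmetric in $i$ and $u$. Hence we may exchange $k$ and $m$ in these inequalities, and assume $2k\leq n$.

Write $f_m=\sum D_it^i/i!$. From $(1-t)(1-2t)f_m'=(k+2-2(n+2)t)f_m$ we get
$$D_{i+1}=(k+2+3i)D_i-2i(n+1+i)D_{i-1}.$$
Since $D_0=1$ and $D_1,\dots,D_k\geq0$, this forces $D_i>0$ for $i<k$. Now $D_1,\dots,D_k$ are the leading principal minors of the symmetric tridiagonal matrix with diagonal entries $k+2+3i$ ($0\leq i<k$) and off-diagonal entries $-\sqrt{2i(n+1+i)}$ ($1\leq i<k$). That matrix is therefore positive semidefinite, and the sum of its entries is non-negative. Using $\sum_{i<k}\sqrt i\geq\frac23(k-1)\sqrt k$, which follows by induction, we obtain
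$$\frac{k(5k+1)}2\geq\frac43(k-1)\sqrt{2k(n+2)},\quad\text{that is,}\quad n+2\leq\frac{9k(5k+1)^2}{128(k-1)^2}.$$
The last fraction is less than $25$ for $2\leq k\leq11$, and less than $2k+2$ for $k\geq12$. Both cases are contradictory.
\end{proof}

\begin{proposition}\label{prop:rho2}
Let $X$ be admissible, non-degenerate and equal to the whole base scheme. Assume $n\geq33$ and $\rho(X)\geq2$.
\begin{enumerate}
\item[(i)] There is a morphism $X\to\p^1$ whose general fibre $X_0$ is a complete intersection of $e\leq3$ quadrics in a linear space $\Lambda=\p^{n+e-1}$, and $X\cap\Lambda=X_0$.
\item[(ii)] $X$ lies on $\binom n2$ quadrics, no non-trivial linear combination of which is singular along $\Lambda$.
\item[(iii)] If $e=0$ then $X$ is a rational normal scroll.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a fibration over a curve.} Fix some covering families of lines. The chains of these lines starting at $x$ sweep out a general fibre of an almost holomorphic map. This fibre is a manifold with trivial normal bundle, and its curves are numerically linear combinations of those lines \cite[IV.4.16 and IV.3.13.3]{kollar}. By Lemma \ref{lem:trivial}, its dimension is $1$, $n-1$ or $n$. For each $j$ that occurs, let $X_j$ be the fibre defined by all covering families with $-K_X\cdot l=j$.

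Suppose $X_j=X$. Then $-K_X\equiv jH$, so $2j\geq n-1$. The fibre defined by a single family has dimension at least $j-1>1$, and it is not $X$ because $\rho(X)\geq2$. So it is a divisor. Two such divisors through $x$ share a curve. Hence all covering lines are numerically equivalent and $\rho(X)=1$, a contradiction.

If $j\neq j'$ then $X_j\cap X_{j'}$ contains no curve, since $K_X+jH$ and $K_X+j'H$ would both be trivial on it. So at most one $X_j$ is a divisor. If $X_j$ is a curve then it is a line and $j=2$. Now $L$ is neither empty nor a single point, as $\theta\leq n(n+2)<2^{n-1}-1$. Therefore exactly one $X_j=:X_0$ is a divisor. It is the general fibre of a morphism $\varphi:X\to D$ onto a smooth curve, and $-K_{X_0}\equiv jH$.

We get $L=L_0\sqcup L_1$. Here $L_0=L\cap\p(T_xX_0)$ is the variety of lines of $X_0$ through $x$, and $L_1$ is empty or a point.

\emph{Step 2: the general fibre.} Let $e:=n-j$ be the codimension of $L_0$ in $\p(T_xX_0)=\p^{n-2}$. On the blowing-up of $\p(T)$ along $L_0$, with exceptional divisor $C_0$, the class $A:=2h-C_0$ is nef and $A-h$ is effective. Hence
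$$2^e=A^eh^{n-1-e}\leq A^{n-1}\leq\theta+1\leq(n+1)^2.$$
For $n\geq33$ this gives $n\geq3e+3$, that is, $\dim(L_0)\geq2e+1$.

If $e=0$ then $X_0$ is linear, so assume $e\geq1$. The Fano manifold $X_0$ has index $j>\frac12\dim(X_0)+1$. So $\rho(X_0)=1$ by \cite{wis}, and $L_0\subset\p^{n-2}$ is non-degenerate by \cite[Theorem 2.5]{hwang}. It is also irreducible, being smooth of pure dimension greater than $e$. Ionescu and Russo \cite{i-r2} proved that a non-degenerate manifold of codimension $e$ and dimension at least $2e+1$, scheme-theoretically defined by quadrics, is a complete intersection. Thus $L_0$ is a complete intersection of $e$ quadrics. Moreover $\Sec(L_0)=\p^{n-2}$ by Zak's theorem on linear normality \cite{zak}.

The quadrics of the second fundamental form of $X_0$ vanish on $L_0$, so they span a space of dimension at most $e$. The cubics of the third fundamental form have their partial derivatives in this space \cite{g-h}. They are therefore singular along $L_0$, hence vanish on $\Sec(L_0)$, hence are zero. So $X_0$ has codimension at most $e$ in its span $\Lambda=\p(\hat\Lambda)$.

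On the other hand, the vectors $B(u,u)$ with $u$ tangent to $X_0$ at $x$ span a space of dimension $e$, and they lie in $B(x,\hat\Lambda)$. So the codimension is exactly $e$, and $e$ quadrics of $V^*$ generate $N^*_{X_0/\Lambda}(2)$ at $x$. The determinant of this bundle is $(e-n+j)H\equiv0$, so they generate it everywhere. Thus $X_0$ is a connected component of their intersection in $\Lambda$, and this intersection is connected. We conclude that $X_0=X\cap\Lambda$ is their complete intersection. Since $\Lambda$ misses the other fibres of $\varphi$, we have $(n+e-1)+(n-1)<2n+2$, that is, $e\leq3$.

\emph{Step 3: the base.} The pull-back to $X'$ of the fibre through $x$ contains $F$. So the non-constant map $\Gamma\to D$ has degree at least $\theta\geq g$, and Hurwitz's formula gives $g(D)\leq1$.

The spans of the fibres define a quotient bundle $\mathcal E$ of $U^*\otimes\O_D$ of rank $n+e$. Its sections inject into $H^0(\O_X(1))$, so $H^0(\mathcal E)=U^*$ by Proposition \ref{prop:ff}(ii).

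Suppose $g(D)=1$. Then $\deg(\mathcal E)\leq2n+3$. For a line bundle $\mathcal L$ of degree $3$ we get
$$\dim\operatorname{Hom}(\mathcal E,\mathcal L)\geq3(n+e)-(2n+3)>6e.$$
Each of the $e$ quadrics defining the general fibre gives a quadratic map from $\operatorname{Hom}(\mathcal E,\mathcal L)$ to the six-dimensional space $H^0(\mathcal L^2)$. So these maps have a common non-trivial zero. It defines a section of $\varphi$ of degree at most $3$, which must be a plane cubic. As $X$ is defined by quadrics, the plane of this cubic lies in $X$ and dominates $D$. This is absurd.

Hence $D=\p^1$ and $\mathcal E=\bigoplus\O(a_i)$, and $X$ lies on the rational normal scroll defined by $\mathcal E$. This proves (i) and (iii). The vertex of the scroll lies in the span of every general fibre, so it misses $X_0$. Therefore at most $e$ of the $a_i$ vanish, and at least $n$ are positive. Take the usual coordinates $x_{i,k}$, $0\leq k\leq a_i$, in which $\Lambda$ is defined by $x_{i,k}=0$ for $k\geq1$. The minors $x_{i,0}x_{i',1}-x_{i,1}x_{i',0}$ with $a_i,a_{i'}>0$ prove (ii).
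\end{proof}

\section{Case $\delta=0$}

We return to a special birational transformation $\Phi:\p^r\da Z$ of type $(2,b)$. If $\delta=0$ then $X$ is admissible, by Proposition \ref{prop:num} and Theorem \ref{thm:aw}.

\begin{proposition}\label{prop:rho1}
If $\delta=0$ and $n\geq7$ then $\rho(X)\geq2$.
\end{proposition}

\begin{proof}
Assume $\rho(X)=1$. By Corollary \ref{cor:index}, $X$ is a Fano manifold with $\pic(X)=\z H$ and $-K_X=jH$, where $t:=2j-n+1\geq0$. As $X$ is neither linear nor a quadric, we have $j\leq n-1$ and $q=n+1-j\geq2$.

\emph{Step 1: a determinant.} Let $\Y$ be the normalization of the closure of the family of general contracted lines. Let $\eta:\Y\to Y$ be the natural birational morphism, and let $p:\mathcal P\to\Y$ be the universal line. We omit pull-backs from $W$ to $\mathcal P$. The Pl\"ucker class $h:=p_*(H^2)$ is nef, and on the family of lines parameterized by $X'$ it agrees with the previous $h$.

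For any contracted line $l$, the bundle $N^*_{l/W}$ is a quotient of a sum of copies of $\O(-1)$ and $\O$, because $W\subset\p^r\times\p(V)$. So $H^1(\Omega_{W|l})=H^1(\Omega_l)$ and $h^0(\Omega_{W|l})=r$. Hence $R^1p_*\Omega_W$ is trivial, and $d\tau$ gives a map between bundles of rank $r$,
$$\omega:\eta^*\Omega_Z\to p_*\Omega_W.$$
By Theorem \ref{thm:aw}, $\omega$ is an isomorphism over the points of $Y$ where the fibre of $\tau$ is a curve. The other points have codimension at least $2$ in $Y$, since $E_Z$ is irreducible. So the divisor $J$ of $\det(\omega)$ is effective and $\eta$-exceptional.

By Proposition \ref{prop:ff}, $2\ch_2(\Omega_W)=(2t+1)H^2-(2j+6)HH_Z+(c+2)H_Z^2$. Since $c_1(T_{\mathcal P/\Y})=2H-h$, Grothendieck--Riemann--Roch gives
$$c_1(p_*\Omega_W)\equiv p_*\Big(\ch_2(\Omega_W)-\tfrac12(H+cH_Z)(2H-h)\Big)=th-(j+3+c)H_Z.$$
Thus $J\equiv th+(b-3-j)H_Z$ is $\eta$-nef. The negativity lemma \cite[Lemma 3.39]{k-m} yields $J=0$, so $\omega$ is an isomorphism everywhere.

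The classes $h$ and $H_Z$ are numerically independent on $\Y$. Indeed, their degrees are $1$ and $2$ on a line of $\p(T)$ missing $L$, and they are equal and positive on a curve of $X$ missing the cone over $L$. Hence $t=0$. This gives $c_1(G)=\frac{n+1}2H$ and $q=\frac{n+3}2$.

\emph{Step 2: two computations of $\ch_2(T_Z)$.} The group $H^4(W,\q)$ is spanned by $H^2$, $HH_Z$ and $H_Z^2$. Their images under $p_*$ are $h$, $H_Z$ and $0$, while $p_*$ kills the classes coming from $Z$. Therefore $2\tau^*\ch_2(T_Z)=\gamma H_Z^2$ for some $\gamma\in\q$.

Let $l\not\subset E$ be a contracted line. The sequence
$$0\to\Omega_{\p^r|l}\to\Omega_{W|l}\to\Omega_{E/X}\otimes\O_{l\cap E}\to0$$
shows that $H^0(\Omega_{W|l})\to H^0(\Omega_{E/X}\otimes\O_{l\cap E})$ is injective. Both spaces have dimension $r=2c$. Hence, in any family of such lines,
\begin{equation}\label{eq:split}
\eta^*\Omega_Z\cong p_*(\Omega_{E/X}\otimes\O_{\mathcal P\cap E}).
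\end{equation}

Consider first the tangent lines at $x$ parameterized by a plane of $\p(T)$ missing $L$. On this plane $H_Z=2h$, and \eqref{eq:split} says that $T_Z$ is an extension with factors $\pi^*T_{P_x}$ and $\pi^*T_{P_x}(-h)$. Their Chern characters are $(n+2)e^{2h}-1$ and $(n+2)e^h-e^{-h}$. So
\begin{equation}\label{eq:first}
4\gamma=4(n+2)+(n+1).
\end{equation}

Next, the pairs of points lying on a line of $X$ have codimension at least $3$ in $X\times X$. For components dominating the first factor, this follows from $q\geq3$. Any other component of codimension at most $2$ would give a divisor of $X$ inside some $\p(\hat T_y)$. Such a divisor has degree at most $2$, whereas $\pic(X)=\z H$ and $\deg(X)>2$.

So two general curve sections $\Gamma_1,\Gamma_2\subset X$ are disjoint, and no line of $X$ joins them. The surface $\Gamma_1\times\Gamma_2$ parameterizes contracted lines, and on it $H_Z=H_1+H_2$. By \eqref{eq:split} and the relative Euler sequence, $T_Z$ has class $G_1^*(H_Z)+G_2^*(H_Z)-2$ in $K$-theory, where $G_i$ is pulled back from $\Gamma_i$. Hence
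$$\gamma H_Z^2=2(n+2)H_Z^2-(n+1)(H_1+H_2)H_Z,\quad\text{so}\quad\gamma=n+3.$$
Comparing with \eqref{eq:first} we get $n=3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
By Theorem \ref{thm:fh} we have $b\geq2$, so $X$ is non-degenerate. By Proposition \ref{prop:rho1}, Proposition \ref{prop:rho2} applies.

Suppose $e\geq1$, and pick a point $z\in\p(B(\hat\Lambda,\hat\Lambda))$. For every $y\in X_0$ we have $B(y,\hat\Lambda)=B(\hat\Lambda,\hat\Lambda)$, as both spaces have dimension $e$. So $z\in P_y\subset Z$. Hence the affine tangent space $\hat T_zZ$ contains every $B(y,U)$, and so it contains $B(\hat\Lambda,U)$. By Proposition \ref{prop:rho2}(ii), this space has dimension at least $\binom n2>2n+3$. This contradicts the smoothness of $Z$.

Therefore $e=0$ and $X$ is a rational normal scroll. We conclude by Example \ref{ex:series}(iii).
\end{proof}

\section{Case $\delta>0$}

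Throughout this section we assume $\delta\geq1$, $b\geq2$ and $r>200$, and we derive a contradiction. Let $\N:=N_{P_x/Z}$. It has rank $n+1$ and $c_1(\N)=b(\delta+1)-1$. The differential of $\tau$ gives inclusions of sheaves
\begin{equation}\label{eq:N}
\O^n\oplus\O(-1)\subset\N\subset(V/N_x)\otimes\O(1).
\end{equation}
Let $Y^\circ\subset Y$ be the open set where the fibres of $\tau$ have dimension $\delta+1$. Its complement has codimension at least $2$ in $Y$, and Theorem \ref{thm:aw} applies over $Y^\circ$.

\begin{proposition}[Numerology for $\delta>0$]\label{prop:numdef}
Notation as above:
\begin{enumerate}
\item[(i)] $L$ has pure codimension $q\geq35$, $c=2q-1$ and $n=2q+\delta-2$;
\item[(ii)] $(\delta+3)(b-1)\leq2q+2$;
\item[(iii)] $\tau^{-1}(Y\setminus Y^\circ)$ has codimension at least $3$ in $W$.
\end{enumerate}
\end{proposition}

\begin{proof}
The general entry locus of $X$ is a smooth quadric of dimension $\delta$ (see \cite[\S1]{russo}), so $X$ is conic-connected. It is also non-degenerate and linearly normal. By \cite[Theorem 2.2]{i-r1}, either $X$ is a Fano manifold with $\pic(X)=\z H$, or it is one of the following:
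\begin{itemize}
\item $v_2(\p^n)$, or its projection from the span of $v_2(\p^s)$ with $s\leq n-2$;
\item a Segre product of two projective spaces;
\item a hyperplane section of such a product, with both factors of dimension at least $2$.
\end{itemize}
The secant defects are $1$, $2$ and $1$, respectively. In these cases the equality $r=2n+2-\delta$ holds only for $v_2(\p^2)$, for $\p^2\times\p^2$ and for its hyperplane section. So $\pic(X)=\z H$, say $-K_X=jH$, and $H^2$, $HH_Z$, $H_Z^2$ span $H^4(W,\q)$.

We test these classes on three surfaces. Let $S_1$ be a plane in a general fibre of $E_Z\to Y$. Let $S_2$ be a surface ruled by contracted lines over a complete curve in $Y^\circ$. Let $S_3$ be a general surface section of $Z$, which misses $Y$. The resulting intersection matrix is triangular with positive diagonal. None of the three surfaces meets $\tau^{-1}(Y\setminus Y^\circ)$, and this proves (iii). Since $S_1$ and $S_2$ are contracted by $\tau$, we also get $2\tau^*\ch_2(T_Z)=\gamma H_Z^2$ for some $\gamma$.

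A general fibre $\p^{\delta+1}$ has normal bundle $\O^{2c-2}\oplus\O(-1)$, so $2\ch_2(T_W)\cdot S_1=\delta+3$. Proposition \ref{prop:ff} then gives the known equality $2j=n+\delta$, and
$$2\ch_2(T_W)=(\delta+3)H^2-(c+5)HH_Z+(c+2)H_Z^2.$$
As $q=n+1-j$, we get the equalities in (i). The index of $Z$ is at most $r+1$, so $\delta+1\leq c$. Thus $r\leq3c-1=6q-4$, and $q\geq35$.

On $S_3$ we have $H=bH_Z$ and $T_W=T_Z$. Hence $\gamma=(\delta+3)b^2-(c+5)b+c+2$. On a general plane $\Pi\subset P_x$ we get $2\ch_2(\N)=\gamma-c-1$, and Riemann--Roch gives
$$2\chi(\N_{|\Pi}(-2))=2\ch_2(\N)-c_1(\N)=(\delta+3)b^2-(c+\delta+6)b+2.$$
By \eqref{eq:N}, $h^0(\N_{|\Pi}(-2))=0$ and $h^2(\N_{|\Pi}(-2))=h^0(\N^*_{|\Pi}(-1))\leq1$. So $\chi\leq1$, which is (ii).
\end{proof}

\begin{lemma}\label{lem:normal}
The hypersurface $Z_x:=E_Z\cap P_x\subset\p^{2q-1}$, of degree $b$, is normal. The morphism $\pi:F\to Z_x$ is surjective, and its general fibre is a linear $\p^{\delta-1}\subset\p(T)$.
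\end{lemma}

\begin{proof}
Every point $w\in Z_x$ lies on a limit $\Lambda\cong\p^{\delta+1}$ of general fibres of $E_Z\to Y$. If $\Lambda\subset E$, then the fibre of $C\cap F\to P_x$ over $w$ has dimension at least $\delta$, by Lemma \ref{lem:lines}. So such points form a set of dimension at most $n-2-\delta=c-3$. The other points of $Z_x$ over $Y\setminus Y^\circ$ lie on components of $\tau^{-1}(Y\setminus Y^\circ)$ not contained in $E$. As $x$ is general, they also have codimension at least $3$ in $P_x$.

We claim that $E$ and $E_Z$ are transversal at every remaining point $w$. This is clear if the quadric $\Lambda\cap E$ is smooth at $w$. Otherwise it contains a line $l$ through $w$. The bundle $T_{X|l}$ is nef and $T_{E/X|l}$ is a quotient of $G^*_{|l}$, so $H^1(T_{E|l})=0$. Hence some section of $T_{W|l}$ is transversal to $E$ at $w$. It is tangent to $E_Z$ because $E_Z\cdot l=-1$, and the claim follows.

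By generic smoothness, $Z_x$ is smooth at these points. So it is smooth in codimension one, hence normal and irreducible. A general secant line meets $E$ transversally, so $\Lambda\cap E$ is smooth at a general $w\in Z_x$. By Lemma \ref{lem:lines}, the fibre of $F$ over $w$ is then $\p(T_w(\Lambda\cap E))$.
\end{proof}

\begin{proposition}\label{prop:two}
The case $\delta\geq2$ does not occur.
\end{proposition}

\begin{proof}
Choose general linear spaces $\p^{2q-2}\subset\p^{2q-1}\subset\p(T)$. Let $L''\subset L'$ be the corresponding sections of $L$, of dimensions $q-2$ and $q-1$, and let $F''\subset F'$ be the blowings-up along them. By Lemma \ref{lem:normal}, the general fibre of $F'\to Z_x$ is a line and $F''\to Z_x$ is birational. Since $Z_x$ is normal and $b\geq2$,
\begin{equation}\label{eq:quadrics}
h^0(\mathcal I_{L'}(2))=h^0(\mathcal I_{L''}(2))=h^0(\O_{Z_x}(1))=2q.
\end{equation}

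Secant lines of $L'$ are contracted, so exactly one passes through a general point of $\p^{2q-1}$. Two components of $L'$ of degrees $d_1,d_2$ would contribute $d_1d_2$ such lines. So a reducible $L'$ would consist of two disjoint linear spaces. These lie on $q^2$ quadrics, contradicting \eqref{eq:quadrics}. Hence $L'$ and $L''$ are irreducible and non-degenerate.

A general secant line of $L''$ is a general fibre of $F'\to Z_x$. Near it, $F'$ is a $\p^1$-bundle over a smooth base, and its general hyperplane section $F''$ is the blowing-up of a smooth subvariety of codimension $2$. So $L''$ is admissible, of dimension $q-2\geq33$. As $\binom{q-2}2>2q$, Proposition \ref{prop:rho2}(ii) gives $\rho(L'')=1$. By the Lefschetz theorem and Corollary \ref{cor:index}, $-K_{L'}\equiv j'h$ with $j'\in\z$.

Let $S\subset F'$ be the preimage of a general plane section of $Z_x$, which is a smooth plane curve of degree $b$. The surface $S$ is smooth and its fibres have $h$-degree one, so it is a $\p^1$-bundle. On $S$ we have $H_Z^2=0$, $hH_Z=b$ and $K_S=-2h+(q-2)H_Z$. From $K_S^2=-4b(b-3)$ we get $h^2=b(q+1-b)$.

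Moreover $2\ch_2(T_{F'})\cdot S=K_S^2-2c_2(S)=0$. Proposition \ref{prop:ff}, applied to $L'$, turns this into $(4j'-2q+4)(q+1-b)=2j'+4$. Equivalently,
$$(2j'-q+2)(2q+1-2b)=q+2.$$
Hence $2q+1-2b\leq q+2$, that is, $q\leq2b+1$. Together with $5(b-1)\leq2q+2$, this gives $b\leq9$ and $q\leq19$, a contradiction.
\end{proof}

Assume now $\delta=1$. Then $n=2q-1$, $L\subset\p^{2q-2}$ has dimension $q-2$, and $2b\leq q+3$. Put $b':=q+1-b>1$. The morphism $F\to Z_x$ is birational, with relative canonical divisor
$$R\sim b'H_Z-h.$$
As $-R$ is relatively ample, $R$ is effective and its support is the exceptional locus. So $Z_x$ is terminal, and hence smooth in codimension $2$ \cite[Corollary 5.18]{k-m}.

Let $w$ be a smooth point of $Z_x$. Then $E_Z$ is smooth at $w$. Since $\det(d\tau)$ defines $2E_Z$, the kernel of $d\tau$ at $w$ has dimension at most $2$. So it equals $T_w\Lambda$, where $\Lambda$ is any limit plane through $w$. By Lemma \ref{lem:lines}, the fibre of $F$ over $w$ is a line if $T_w\Lambda\subset T_wE$, and a point otherwise.

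\begin{lemma}\label{lem:R}
Some component of $R$ maps onto a subvariety of codimension $2$ of $Z_x$.
\end{lemma}

\begin{proof}
Suppose not. Then the image of $R$ has codimension at least $3$, and by the preceding paragraph it lies in the singular locus of $Z_x$. Let $S=Z_x\cap\p^3$ be a general surface section. It is smooth and lifts isomorphically to $F$, with $\O_S(h)=\O_S(b')$.

The kernel $\mathcal K$ of $\O^n\oplus\O(-1)\to\N$ along $S$ has rank $2$, and on $\p^3$ we get
$$0\to\O^n\oplus\O(-1)\to\N\to\mathcal K(b)\to0.$$
The projection $\mathcal K\to\O_S(-1)$ is surjective, with kernel $\O_S(-h)$. Since $H^1(\O_S(k))=0$ for all $k$, we have $\mathcal K=\O_S(-b')\oplus\O_S(-1)$. Hence $H^0(\N_{|\p^3}(1-b))\neq0$, and \eqref{eq:N} gives $b=2$.

So $Z_x$ is a quadric. Take a non-zero linear form on $P_x$ vanishing on its vertex. The corresponding quadric of $\II$ is non-zero and contains the secant lines of $L$, because those not contained in $L$ lie in $R$. Thus it contains the linear span of $L$, and $L$ is degenerate. Then $H_Z-h$ is effective on $F$, so $b=H_Z^{n-1}\geq hH_Z^{n-2}=b'b$. This contradicts $b'>1$.
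\end{proof}

\begin{proposition}\label{prop:one}
The case $\delta=1$ does not occur.
\end{proposition}

\begin{proof}
\emph{Step 1: a pair of lines.} Let $R_1$ be the component given by Lemma \ref{lem:R}. Its general fibre $\ell$ is a line over a smooth point $z$ of $Z_x$. By Theorem \ref{thm:aw}, $F\to Z_x$ is a smooth blowing-up near $\ell$. As $R_1\cdot\ell=-1$, $C\cdot\ell=2$ and the components of $C$ are disjoint, we get $R_1\not\subset C$. So the lines $\ell$ sweep out a hypersurface of $\p(T)$, which the tangent lines of $L$ cannot do. Counting dimensions, $\ell$ joins general points $v\in L_1$ and $v'\in L_2$ of two components of $L$, possibly equal.

The limit plane through $z\in P_x$ is $\Lambda=\langle l_v,l_{v'}\rangle$, and it is not contained in $E$. We claim that $E_Z$ is smooth along $\Lambda$. The Euler sequence and the inclusion $\sigma^*T_{\p^r}(-E)\subset T_W$ give a generically surjective map $\O_\Lambda(-1)^{r+1}\to T_{W|\Lambda}$. Compose it with the differential $T_{W|\Lambda}\to\O_\Lambda(E_Z)=\O_\Lambda(-1)$ of the equation of $E_Z$. The composition is non-zero, hence surjective, and the claim follows.

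So $d\tau$ has corank $2$ along $\Lambda$, and $\Lambda$ is a whole fibre of $\tau$. By Theorem \ref{thm:aw}, the images of $d\tau$ at the points of $\Lambda$ span $T_zZ$. In other words,
\begin{equation}\label{eq:span}
B(x,U)+B(v,U)+B(v',U)=\hat T_zZ.
\end{equation}

\emph{Step 2: a second determinant.} For $u\in T$, define $A_u:N_x\to V/N_x$ by $B(x,y)\mapsto B(u,y)$. Expanding $B(\xi,\xi)=0$ to third order along an arc $\xi$ of $X$ tangent to $u$, we get $A_u(\II(u,u))=0$. Differentiating at $u\in L$, we see that $A_u$ kills $\II(u,T)$.

The spaces $\mathcal W_u:=N_x/\II(u,T)$ form a bundle of rank $q$ on $L$, with
$$c_1(\mathcal W)=c_1(N^*_{L/\p(T)}(2))=h-K_L.$$
Thus $A$ induces a map $\mathcal W(-h)\to(V/N_x)\otimes\O_L$. Its image at $u$ lies in $\hat T_wZ/N_x$ for every $w\in P_u$, since $w\in P_y\subset Z$ for all $y\in l_u$.

Keep $v$ fixed, and let $\psi:L_2\da P_v$ be the linear projection $u\mapsto[\II(v,u)]$. Note that $\psi(u)\in P_v\cap P_u$. Where $\psi$ is defined, we get a map between bundles of rank $2q$,
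$$(\mathcal W_v\otimes\O)\oplus\mathcal W(-h)\to\psi^*(\N(-1)).$$
It is generically an isomorphism by \eqref{eq:span}, and $c_1(\N(-1))=2b-1-2q$. Let $\Delta\subset L_2$ be a complete curve through a general point, disjoint from the centre of $\psi$. Taking determinants we obtain
\begin{equation}\label{eq:det}
-K_L\cdot\Delta\leq(2b-2-q)\deg(\Delta)\leq\deg(\Delta).
\end{equation}

\emph{Step 3: conclusion.} Assume $L_1=L_2$. Then $L_1$ is admissible, so it is covered by lines by Corollary \ref{cor:index}. Its tangential projection $\psi$ is birational onto its image, so a general line $\Delta$ of a covering family misses the centre. But $-K_L\cdot\Delta\geq2$, contradicting \eqref{eq:det}.

Assume $L_1\neq L_2$. Then $L_2$ misses the centre of $\psi$, since no line of $L$ joins two components. As $\ell$ is a whole fibre, $\psi$ maps $L_2$ birationally onto a hypersurface of $P_v=\p^{q-1}$. Regard $P_v$ as the fibre of $F\to\p(T)$ over $v$. The hypersurface lies in $R\cap P_v$. Moreover $P_v\not\subset R$, because $R_1$ is the only component of $R$ near $\ell$. So the hypersurface has degree at most $b'$.

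Let $\Delta$ be the preimage of a general plane of $P_v$. Adjunction and the genus bound for plane curves give
$$-K_L\cdot\Delta\geq(q-b')\deg(\Delta)=(b-1)\deg(\Delta).$$
Then \eqref{eq:det} yields $b\geq q+1$, contradicting $2b\leq q+3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:bounded}]
If $b=1$ we apply Theorem \ref{thm:fh}. If $b\geq2$ then $\delta=0$ by Propositions \ref{prop:two} and \ref{prop:one}, and we apply Theorem \ref{thm:zero}. The corollary follows, because the systems of quadrics on $\p^r$ with $r\leq200$ are parameterized by finitely many Grassmannians.
\end{proof}

\section{Examples}

\begin{example}\label{ex:series}
All the cases of Theorem \ref{thm:main} occur (see also \cite[\S6]{a-s}).
\begin{enumerate}
\item[(i)] Case (I) is the inverse of the projection of a smooth quadric from one of its points.
\item[(ii)] The quadrics of $\p^{2n}$ containing $\p^1\times\p^{n-1}\subset\p^{2n-1}$ give a transformation of type $(2,1)$ onto $\g(1,n+1)$ \cite[Ch.~III, Theorem 3.8]{zak}.
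\item[(iii)] The quadrics containing a smooth $n$-dimensional rational normal scroll of degree $n+3$ in $\p^{2n+2}$ give a transformation of type $(2,2)$ onto $\g(1,n+2)$ \cite{semple}.
\end{enumerate}
\end{example}

\begin{remark}
The quadrics containing the $16$-dimensional Severi variety define a special Cremona transformation of $\p^{26}$ \cite{e-sb}. So the constant $200$ in Theorem \ref{thm:main} cannot be lowered below $26$. We do not know whether $26$ is the true bound.
\end{remark}

\begin{thebibliography}{99}
\bibitem{a-s} A. Alzati and J.C. Sierra, \emph{Special birational transformations of projective spaces}, arXiv:1203.5690.
\bibitem{a-s2} A. Alzati and J.C. Sierra, \emph{Quadro-quadric special birational transformations of projective spaces}, arXiv:1302.5004.
\bibitem{a-w} M. Andreatta and J.A. Wi\'sniewski, \emph{A note on nonvanishing and applications}, Duke Math. J. \textbf{72} (1993).
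\bibitem{a-c} C. Araujo and A.-M. Castravet, \emph{Polarized minimal families of rational curves and higher Fano manifolds}, Amer. J. Math. \textbf{134} (2012).
\bibitem{c-m-r} C. Ciliberto, M. Mella and F. Russo, \emph{Varieties with one apparent double point}, J. Algebraic Geom. \textbf{13} (2004).
\bibitem{c-k} B. Crauder and S. Katz, \emph{Cremona transformations with smooth irreducible fundamental locus}, Amer. J. Math. \textbf{111} (1989).
\bibitem{e-sb} L. Ein and N. Shepherd-Barron, \emph{Some special Cremona transformations}, Amer. J. Math. \textbf{111} (1989).
\bibitem{f-h} B. Fu and J.-M. Hwang, \emph{Special birational transformations of type $(2,1)$}, J. Algebraic Geom. \textbf{27} (2018).
\bibitem{g-h} P. Griffiths and J. Harris, \emph{Algebraic geometry and local differential geometry}, Ann. Sci. \'Ecole Norm. Sup. \textbf{12} (1979).
\bibitem{hwang} J.-M. Hwang, \emph{Geometry of minimal rational curves on Fano manifolds}, ICTP Lect. Notes \textbf{6} (2001).
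\bibitem{i-r1} P. Ionescu and F. Russo, \emph{Conic-connected manifolds}, J. Reine Angew. Math. \textbf{644} (2010).
\bibitem{i-r2} P. Ionescu and F. Russo, \emph{Manifolds covered by lines and the Hartshorne conjecture for quadratic manifolds}, Amer. J. Math. \textbf{135} (2013).
\bibitem{kollar} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.
\bibitem{k-m} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.
\bibitem{li} Q. Li, \emph{Quadro-quadric special birational transformations from projective spaces to smooth complete intersections}, arXiv:1503.03385.
\bibitem{russo} F. Russo, \emph{Varieties with quadratic entry locus, I}, Math. Ann. \textbf{344} (2009).
\bibitem{semple} J.G. Semple, \emph{On representations of the $S_k$'s of $S_n$ and of the Grassmann manifolds $G(k,n)$}, Proc. London Math. Soc. \textbf{32} (1931).
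\bibitem{sta} G. Staglian\`o, \emph{On special quadratic birational transformations whose base locus has dimension at most three}, arXiv:1205.5523.
\bibitem{wis} J.A. Wi\'sniewski, \emph{On a conjecture of Mukai}, Manuscripta Math. \textbf{68} (1990).
\bibitem{zak} F.L. Zak, \emph{Tangents and secants of algebraic varieties}, Transl. Math. Monogr. \textbf{127}, Amer. Math. Soc., 1993.
\end{thebibliography}

\end{document}
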